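\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mini}{\mathop{\rm minimize}}
\newcommand{\st}{\textnormal{subject to:}}
\newcommand{\LPCC}{\textnormal{LPCC}}
\newcommand{\COR}{\textnormal{COR}}
\newcommand{\FEAS}{\textnormal{FEAS}}
\newcommand{\CORRECT}{\textnormal{\texttt{CORRECT}}}
\newcommand{\fail}{\textnormal{\texttt{fail}}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EB}{\textnormal{(EB)}}
\newcommand{\xb}{\bar x}

\title{Sequential Linearization for General Mathematical Programs with Complementarity Constraints under a Sharp Error Bound Condition}
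\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirches, Larson, Leyffer, and Manns proved that a trust-region method based on
linear programs with complementarity constraints accumulates only at
B-stationary points, provided that all other constraints are bounds. We extend
the method and the theorem to arbitrary continuously differentiable constraints.
Either all accumulation points are stationary for the infeasibility, or they are
all feasible and each one that satisfies a weak error bound is B-stationary.
Metric subregularity suffices. If the constraints have Lipschitz derivatives,
then so does any H\"older error bound with exponent above $1/2$. The threshold is
exact for every modulus of continuity of the derivatives: at the threshold, every
deterministic first-order method fails unless it searches a dense set of
directions. We also prove convergence of the whole sequence for semialgebraic or
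analytic data. Finally, the evaluation complexity is polynomial above the
exponent $1/2$ and exponential in the dimension at $1/2$.
\end{abstract}

\section{Introduction}\label{S:intro}

The subject of this paper is the mathematical program with complementarity
constraints (MPCC)
\begin{equation}\label{E:mpcc}
\begin{aligned}
\mini_x\ & f(x)\\
\st\ & c(x)=0,\\
& x\in X\coloneqq\{(x_0,x_1,x_2):\ \ell_0\le x_0\le u_0,\ \ 0\le x_1\perp x_2\ge 0\}.
\end{aligned}
\end{equation}
Throughout, $f:\R^n\to\R$ and $c:\R^n\to\R^m$ are continuously differentiable,
$X$ is nonempty, and the bounds may be infinite. Slack variables bring
inequalities and constraints $0\le g(x)\perp h(x)\ge0$ into this form. The
feasible set, the infeasibility, and the distance to feasibility are
\[
\Omega\coloneqq\{x\in X:c(x)=0\},\qquad
\theta(x)\coloneqq\|c(x)\|_\infty,\qquad
\delta(x)\coloneqq\inf_{y\in\Omega}\|x-y\|_\infty .
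\]

\paragraph{Motivation}
Kirches, Larson, Leyffer, and Manns~\cite{KLLM} solve the bound-constrained case
$m=0$ by a sequence of linear programs with complementarity constraints (LPCCs).
Their main result~\cite[Theorem~4.2]{KLLM} says that, if $\nabla f$ is locally
Lipschitz, every accumulation point of this SLPCC method is B-stationary, that
is, admits no first-order descent direction. They are motivated by the general
problem~\eqref{E:mpcc}, but their theorem does not cover it.

Ideally, the same conclusion would hold for~\eqref{E:mpcc} with no constraint
qualification, or with one as weak as Guignard's. We show that this is false for
every deterministic first-order method short of an exhaustive search, and we
determine exactly how strong an error bound makes it true.
\begin{enumerate}
\item We give an SLPCC method for~\eqref{E:mpcc} whose feasible accumulation
points $\xb$ are B-stationary whenever
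\begin{equation}\label{E:ebintro}
\delta(x)\,\omega(\delta(x))=o(\theta(x))\qquad\text{as } x\to\xb \text{ in } X,
\end{equation}
where $\omega$ is a modulus of continuity of the Jacobian $c'$
(Theorem~\ref{T:main}). This covers the linear error bound $\delta=O(\theta)$ for
$C^1$ constraints, and $\delta=O(\theta^\gamma)$ with $\gamma>1/(1+\alpha)$ for
$C^{1,\alpha}$ constraints. The method does not know $\omega$ or $\gamma$, and we
assume no bounds on iterates or multipliers. The case $m=0$
is~\cite[Theorem~4.2]{KLLM} without its Lipschitz assumption.
\item For semialgebraic or analytic data with locally Lipschitz derivatives,
bounded iterates converge if their accumulation points
satisfy~\eqref{E:ebintro} (Theorem~\ref{T:KL}). The original method lacks this
property even for a polynomial on a box (Proposition~\ref{P:osc}). We also bound
the number of evaluations (Theorem~\ref{T:rate}).
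\item For no modulus $\omega$ can the $o$ in~\eqref{E:ebintro} be replaced by
$O$, even if Guignard's condition is added (Theorem~\ref{T:lower}).
\end{enumerate}

\paragraph{Related Work}
The closest results on B-stationarity with nonlinear constraints assume a
Mangasarian--Fromovitz condition (MPEC-MFCQ) and twice differentiable data.
Leyffer and Munson~\cite{LM} combine LPCC steps with a filter. Nurkanovi\'c and
Leyffer~\cite{NL} alternate LPCCs with complete solves of nonlinear programs on
branches of the feasible set. MPEC-MFCQ is strictly stronger than the linear
error bound, also called metric subregularity (see~\cite{BCH}), which in turn is
strictly stronger than~\eqref{E:ebintro}. The augmented Lagrangian method of Guo
and Deng~\cite{GD} and the SQP method of Benko and Gfrerer~\cite{BG} guarantee
M-stationarity, which permits descent directions. Hu, Liu, Zeng, and
Zhang~\cite{HLZZ} reach B-stationary points almost surely with linear programs
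alone, for affine constraints and quadratic objectives. Olikier and
Waldspurger~\cite{OW} prove B-stationarity of the accumulation points of
projected gradient descent on any closed set, but that method requires exact
projections onto $\Omega$. For nonlinear programs without complementarity
constraints, convergence to KKT points is known under cone continuity~\cite{AMRS}
and under the linear error bound~\cite{AHPS}. We know of no earlier result
under~\eqref{E:ebintro} even in that setting.

Several of our ingredients are borrowed. The reset of the trust-region radius,
and its use to escape from nonstationary points, come from~\cite{KLLM,FLT}.
Restoring trial points to near feasibility is the idea of inexact
restoration~\cite{MP}. Least-norm Newton corrections go back to
Robinson~\cite{Rob72}, and related steps have been analyzed under H\"older error
bounds in~\cite{AAFV}. Fractional powers of the infeasibility serve as exact
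penalties in~\cite{LPR}, and returning to stored points resembles the watchdog
technique~\cite{CPLP}.

\paragraph{Notation}
We write $\|\cdot\|$ for the $\ell_\infty$-norm and the matrix norm it induces,
$|\cdot|$ for the Euclidean norm, and $B_r(x)$ for the closed
$\ell_\infty$-ball. Gradients of $f$ are measured in $\|\cdot\|_1$. Iteration
counters are superscripts on vectors. If $m=0$, then $\theta\equiv0$.

\paragraph{Structure of the Remainder}
Section~\ref{S:alg} describes the method, and Section~\ref{S:exa} gives a problem
on which the linear error bound fails. Section~\ref{S:proof} proves the main
theorem. Section~\ref{S:more} treats convergence of the whole sequence and
complexity, Section~\ref{S:sharp} contains the lower bounds, and
Section~\ref{S:concl} discusses extensions and limitations.

\section{Algorithm Statement}\label{S:alg}

For $x\in X$, let $\mathcal F(x)$ be the cone of all $s$ such that $x+ts\in X$
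for all small $t\ge0$. Since $X$ is a finite union of polyhedra, this is the
tangent cone of $X$ at $x$.

\begin{definition}\label{D:stat}
A point $x\in\Omega$ is \emph{B-stationary} if $\nabla f(x)^Ts\ge0$ for all
$s\in\mathcal F(x)$ with $c'(x)s=0$. A point $x\in X\setminus\Omega$ is an
\emph{infeasible stationary point} if $\|c(x)+c'(x)s\|\ge\theta(x)$ for all
$s\in\mathcal F(x)$.
\end{definition}

This is the linearized notion of B-stationarity used in~\cite{KLLM,NL}. It can be
tested by one LPCC, and it implies that $\nabla f(x)^Ts\ge0$ on the tangent cone
of $\Omega$.

\subsection{Subproblems of the SLPCC Algorithm}

Trial steps at $x\in X$ with radius $\Delta>0$ are solutions of
\begin{equation}\label{E:lpcc}
\LPCC(x,\Delta)\coloneqq\left\{
\begin{aligned}
\mini_d\ &\nabla f(x)^Td\\
\st\ &\|c(x)+c'(x)d\|\le\theta(x)+\Delta^2,\\
& x+d\in X,\quad \|d\|\le\Delta .
\end{aligned}\right.
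\end{equation}
The feasible set is compact and contains $d=0$. The \emph{predicted reduction}
$\chi(x,\Delta)$ is the negative of the optimal value. It is nonnegative and
nondecreasing in $\Delta$. Because of the term $\Delta^2$, a descent step at a
feasible point remains available at all nearby points, whatever the rank of
$c'$. This is what replaces MPEC-MFCQ in the analysis.

Two further LPCCs reduce the infeasibility:
\begin{align*}
\COR(y):&\quad \mini_e\ \|e\| &&\st\ \ y+e\in X,\ \ \|c(y)+c'(y)e\|\le\tfrac14\theta(y),\\
\FEAS(x,\Delta):&\quad \mini_d\ \|c(x)+c'(x)d\| &&\st\ \ x+d\in X,\ \ \|d\|\le\Delta .
\end{align*}
Progress is measured by a merit function without a penalty parameter,
\[
\Phi(x)\coloneqq f(x)+\sqrt{\theta(x)} .
\]
If $y\in X\setminus\Omega$ and $e$ solves $\COR(y)$, we call $y+e$ a
\emph{correction} of $y$. It is \emph{successful} if
\begin{equation}\label{E:succ}
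\theta(y+e)\le\tfrac12\theta(y)\qquad\text{and}\qquad\Phi(y+e)\le\Phi(y).
\end{equation}
For $\tau>0$, the procedure $\CORRECT(y,\tau)$ replaces $y$ by a correction as
long as $\theta(y)>\tau$, and then returns $y$. It returns \fail{} as soon as
$\COR(y)$ is infeasible or a correction is unsuccessful. By~\eqref{E:succ} it
stops after finitely many steps. All subproblems are solved globally, and any
solution may be chosen.

\subsection{An SLPCC Algorithm for General MPCCs}

Algorithm~\ref{A:main} uses nonincreasing tolerances $\tau_k>0$. In iteration $k$
it tries the radii $\Delta^{k,l}\coloneqq2^{-l}\Delta^{k,0}$ for
$l=0,\dots,l_k$. These parameters may be chosen adaptively, subject to
\begin{equation}\label{E:param}
\tau_k\to0,\qquad \Delta^{k,0}\ge\underline\Delta>0,\qquad \Delta^{k,l_k}\to0 .
\end{equation}

A point that can be corrected to tolerance $\tau_k$ may resist correction to a
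later tolerance. Acceptance is therefore provisional. Accepted points are kept on
a stack $S$, and a point is discarded when its correction fails.

\begin{algorithm}[ht]
\caption{SLPCC Algorithm for~\eqref{E:mpcc}}\label{A:main}
\textbf{Given:} $\hat x\in X$; $\sigma\in(0,1)$; $\beta\ge0$; parameters
satisfying~\eqref{E:param}
\begin{algorithmic}[1]
\State Let $S$ be the stack with the single entry $\hat x$
\For{$k=0,1,\dots$}
  \State $y\gets\CORRECT(\Top(S),\tau_k)$
  \While{$y=\fail$ and $S$ has more than one entry}
    \State Remove $\Top(S)$ and set $y\gets\CORRECT(\Top(S),\tau_k)$
  \EndWhile
  \If{$y=\fail$}\Comment{restoration iteration}
    \State Set $x^k\gets\Top(S)$ and solve $\FEAS(x^k,\Delta^{k,l})$ for $d^{k,l}$, $l=0,\dots,l_k$
    \State Replace $\Top(S)$ by a point of least $\theta$ among $x^k$ and the points $x^k+d^{k,l}$
  \Else\Comment{optimality iteration}
    \State Set $x^k\gets y$ and replace $\Top(S)$ by $x^k$
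    \If{$x^k$ is feasible and B-stationary} \textbf{terminate}\EndIf
    \For{$l=l_k,l_k-1,\dots,0$}
      \State Solve $\LPCC(x^k,\Delta^{k,l})$ for $d^{k,l}$ and set $z^{k,l}\gets\CORRECT(x^k+d^{k,l},\tau_k)$
      \If{$z^{k,l}\ne\fail$ and~\eqref{E:acc} holds for $(x^k,z^{k,l},\Delta^{k,l})$}
        push $z^{k,l}$ onto $S$
      \EndIf
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The acceptance test for a triple $(x,z,\Delta)$ is
\begin{equation}\label{E:acc}
\Phi(x)-\Phi(z)\ \ge\ \sigma\,\chi(x,\Delta)+\beta\Delta^2 .
\end{equation}
The accepted point with the largest radius ends up on top of the stack. The
others matter only if it is discarded, so an implementation can begin with $l=0$
and postpone the remaining trials until they are needed.

\subsection{The Bound-Constrained Case}\label{S:m0}

If $m=0$, then $\Phi=f$, the procedure \CORRECT{} returns its argument, and
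nothing is discarded. Subproblem~\eqref{E:lpcc} is that of~\cite{KLLM}, and for
$\beta=0$ the test~\eqref{E:acc} is their ratio test. Hence every run
of~\cite[Algorithm~1]{KLLM} without its optional steps is a run of
Algorithm~\ref{A:main}: take $l_k$ at least as large as the index at which their
inner loop stops.

\section{Illustrative Example}\label{S:exa}

The following problem in the variables $(a,b,p)$ shows what is gained by going
below the linear error bound:
\[
\mini\ \tfrac12(a-1)^2+b+p\qquad\st\ \ ab\ge0,\quad b+a^2\ge0,\quad 0\le a\perp p\ge0 .
\]
With slacks $s_1,s_2\ge0$ we have $c=(ab-s_1,\ b+a^2-s_2)$. Given $a\ge0$, the
two inequalities amount to $b\ge0$. The origin is not B-stationary, since $a$ can
be increased.

Approximate multiplier conditions do not detect this. At $(0,b,0)$ with $b<0$,
\[
\nabla f=(-1,1,1)=|b|^{-1}\nabla(ab)+\nabla(b+a^2)+\nabla p .
\]
The multipliers are nonnegative, and the errors in feasibility and complementary
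slackness vanish as $b\to0$. The linear error bound fails too: for $b=-a^2$,
$p=0$, and zero slacks, we have $\theta=a^3$ and $\delta\ge a^2$.

A H\"older error bound does hold. Near the origin, a point of $X$ with $b<0$
satisfies
\[
\theta\ge\max\{a|b|,\ |b|-a^2\}\ge\tfrac12|b|^{3/2},
\]
as one sees by comparing $a^2$ with $|b|/2$. Replacing $b$ by $\max\{b,0\}$ and
recomputing the slacks gives $\delta\le\theta+(2\theta)^{2/3}$. As $2/3>1/2$, the
next section shows that the origin is never an accumulation point of
Algorithm~\ref{A:main}. The mechanism is visible at $(0,b,0)$ with $b<0$ and zero
slacks. The exact linearization of $ab\ge0$ forbids any increase of $a$,
whereas~\eqref{E:lpcc} allows an increase by $\Delta$ for every $\Delta\le1$.

\section{SLPCC Convergence Proof}\label{S:proof}

\subsection{Preliminaries}

A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge t$. The
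function $W(t)\coloneqq t\,\omega(t)$ is then strictly increasing, and
\begin{equation}\label{E:W}
W(t)\ge t^2,\qquad W(\mu t)\ge\mu^2W(t)\quad\text{for }\mu\in[0,1].
\end{equation}

\begin{definition}\label{D:EB}
Condition \EB{} holds at $\xb\in\Omega$ if there is a modulus $\omega$ such that
$\|c'(x)-c'(y)\|\le\omega(\|x-y\|)$ for all $x,y$ near $\xb$, and such that, for
every $\eta>0$,
\[
W(\delta(x))\le\eta\,\theta(x)\qquad\text{for all $x\in X$ sufficiently close to $\xb$.}
\]
\end{definition}

The first requirement implies that, for $x,y$ in a ball around $\xb$,
\begin{equation}\label{E:taylor}
\|c(y)-c(x)-c'(x)(y-x)\|\le W(\|y-x\|).
\end{equation}

\begin{proposition}\label{P:EB}
Let $\xb\in\Omega$, and suppose that $\delta(x)\le H\theta(x)^\gamma$ for all
$x\in X$ near $\xb$. Then \EB{} holds at $\xb$ if
\textnormal{(a)} $\gamma=1$, or
\textnormal{(b)} $c'$ is H\"older continuous near $\xb$ with exponent
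$\alpha\in(0,1]$ and $\gamma>1/(1+\alpha)$.
\end{proposition}

\begin{proof}
(a) On $B_1(\xb)$ the Jacobian is bounded and uniformly continuous. So for each
$\varepsilon>0$ there is $K_\varepsilon\ge0$ with
$\|c'(x)-c'(y)\|\le\varepsilon+K_\varepsilon\|x-y\|$ on this ball. Then
$\omega(t)\coloneqq t+\inf_{\varepsilon>0}(\varepsilon+K_\varepsilon t)$ is a
modulus for $c'$, and $W(\delta)\le H\omega(\delta)\theta=o(\theta)$.

(b) With $\omega(t)\coloneqq t+Mt^\alpha$, where $M$ is the H\"older constant, we
get $W(\delta)=O(\theta^{\gamma(1+\alpha)})=o(\theta)$.
\end{proof}

Case (a) applies at every feasible point if $c$ is affine~\cite{Rob81}, in
particular if $m=0$. It also applies under MPEC-MFCQ and under the weaker
conditions collected in~\cite{BCH}.

\subsection{Main Convergence Result}

\begin{theorem}\label{T:main}
Let $f$ and $c$ be continuously differentiable. Every run of
Algorithm~\ref{A:main} has exactly one of the following outcomes.
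\begin{description}
\item[O1] It terminates at a B-stationary point.
\item[O2] It is infinite, and $\theta(x^k)\to0$. Every accumulation point of
$\{x^k\}$ is feasible, and every accumulation point at which \EB{} holds is
B-stationary.
\item[O3] It is infinite, and $\theta(x^k)$ has a positive limit. Every
accumulation point of $\{x^k\}$ is an infeasible stationary point.
\end{description}
Outcome \textbf{O3} does not occur if $\hat x$ or some iterate is feasible, or is
sufficiently close to a feasible point at which \EB{} holds.
\end{theorem}

Condition \EB{} is required only at the accumulation point in question. The
sequence may be unbounded, and it may have other accumulation points at which the
constraints are arbitrarily degenerate.

\medskip
\emph{Outline of Convergence Proof.}
We call $y\in X$ \emph{safe} if $\CORRECT(y,\tau)\ne\fail$ for every $\tau>0$ and
every choice of subproblem solutions. Feasible points are safe, and so are
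corrections of safe points. Lemma~\ref{L:stack} shows that progress recorded at a
safe point is never lost. Lemmas~\ref{L:one} and~\ref{L:corr} show that, near a
point with \EB, all points are safe and their corrections are short. If that
point is not B-stationary, Lemma~\ref{L:window} provides a fixed range of radii
that yield safe trial points and a fixed reduction of $\Phi$. One such step
prevents the iterates from returning.

\subsection{Proof of the Main Result}

\begin{lemma}\label{L:stack}
\begin{enumerate}
\item[\textnormal{(a)}] Suppose that at the end of iteration $k$ the stack
contains a safe point, and that $\Phi\le\phi$ at this entry and at all entries
above it. Then every iteration $j>k$ is an optimality iteration, and
$\Phi(x^j)\le\phi$.
\item[\textnormal{(b)}] If $x^k$ is safe, then all iterations $j\ge k$ are
optimality iterations and $\Phi(x^j)\le\Phi(x^k)$. Moreover, $x^{k+1}$ arises by
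finitely many successful corrections, possibly none, from $x^k$ or from a point
pushed in iteration $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A safe entry is never removed, and it can be replaced only by a point obtained
from it by corrections, which is again safe. Thus the while loop always ends with
$y\ne\fail$, at this position of the stack or above it. The bound $\Phi\le\phi$
on these positions persists, because successful corrections do not increase
$\Phi$ and a point pushed in iteration $j$ has merit value at most $\Phi(x^j)$.

(b) In a restoration iteration, $\CORRECT(x^k,\tau_k)$ has failed. Hence $k$ is an
optimality iteration. At its end, the entries above $x^k$ are the points pushed
in iteration $k$. Apply (a) and its proof with $\phi=\Phi(x^k)$.
\end{proof}

\begin{lemma}\label{L:one}
Let $\Omega\neq\emptyset$ and $y\in X\setminus\Omega$. Suppose that every $e$ with
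$y+e\in X$ and $\|e\|\le\delta(y)$ satisfies
\[
\|c(y+e)-c(y)-c'(y)e\|\le\tfrac14\theta(y)\qquad\text{and}\qquad
f(y+e)-f(y)\le\tfrac14\sqrt{\theta(y)} .
\]
Then $\COR(y)$ has a solution, and every correction of $y$ is successful and lies
within distance $\delta(y)$ of $y$.
\end{lemma}

\begin{proof}
Let $p\in\Omega$ be nearest to $y$. Since $c(p)=0$, the first inequality shows
that $p-y$ is feasible for $\COR(y)$. So solutions $e$ exist and satisfy
$\|e\|\le\delta(y)$. Applying the first inequality to $e$ gives
$\theta(y+e)\le\frac14\theta(y)+\frac14\theta(y)$. Therefore $\sqrt\theta$
decreases by at least $(1-2^{-1/2})\sqrt{\theta(y)}>\frac14\sqrt{\theta(y)}$,
which outweighs any increase of $f$.
\end{proof}

\begin{lemma}\label{L:corr}
Let \EB{} hold at $\xb$, and let $\lambda\in(0,1]$. There is $r>0$ such that every
$y\in X\cap B_r(\xb)$ is safe, and every point $z$ obtained from $y$ by
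corrections satisfies
\begin{equation}\label{E:short}
\|z-y\|\le\lambda t\qquad\text{for all $t\ge0$ with }\theta(y)\le3W(t).
\end{equation}
In particular, $\|z-y\|\le\sqrt{\theta(y)}$.
\end{lemma}

\begin{proof}
Let $L\ge1$ bound $\|\nabla f\|_1$ on $B_1(\xb)$, and put
$\eta\coloneqq\min\{\lambda^2/48,\ 1/(16L^2)\}$. Choose $R\in(0,1]$ such
that~\eqref{E:taylor} holds on $B_R(\xb)$ and $W(\delta)\le\eta\theta$ on
$X\cap B_R(\xb)$.

Let $y\in X\cap B_{R/2}(\xb)$ be infeasible. Then $\delta(y)\le R/2$, so the ball
of radius $\delta(y)$ around $y$ lies in $B_R(\xb)$. By~\eqref{E:W},
\[
W(\delta(y))\le\tfrac14\theta(y)\qquad\text{and}\qquad
L\,\delta(y)\le L\sqrt{\eta\,\theta(y)}\le\tfrac14\sqrt{\theta(y)} .
\]
Hence Lemma~\ref{L:one} applies to $y$.

Choose $r>0$ such that $\|y-\xb\|+\sqrt{\theta(y)}\le R/2$ on $B_r(\xb)$. Let
$y^0=y\in X\cap B_r(\xb)$, and let $y^1,y^2,\dots$ be consecutive corrections. If
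$y^0,\dots,y^j$ lie in $B_{R/2}(\xb)$, then $\theta(y^j)\le2^{-j}\theta(y)$ and
\[
\|y^{j+1}-y^j\|\le\delta(y^j)\le\tfrac14\,2^{-j/2}\sqrt{\theta(y)} .
\]
Since $\sum_{j\ge0}2^{-j/2}<4$, induction shows that all $y^j$ lie in
$B_{R/2}(\xb)$. Thus $y$ is safe.

If $\theta(y)\le3W(t)$, then~\eqref{E:W} gives
\[
W(\delta(y^j))\le3\eta\,2^{-j}W(t)\le\bigl(2^{-j/2}\lambda/4\bigr)^2W(t)
\le W\bigl(2^{-j/2}\lambda t/4\bigr).
\]
So $\delta(y^j)\le2^{-j/2}\lambda t/4$, and summing over $j$
proves~\eqref{E:short}. The last claim is the case $t=\sqrt{\theta(y)}$.
\end{proof}

\begin{lemma}\label{L:window}
Let $\xb\in\Omega$ satisfy \EB{} and fail to be B-stationary. Then there are
$\varepsilon>0$, $\bar\tau>0$, $\kappa\in(0,\underline\Delta]$, and a neighborhood
$\mathcal N$ of $\xb$ with the following properties. If $x\in X\cap\mathcal N$,
$\Delta\in[\kappa/2,\kappa]$, and $d$ solves $\LPCC(x,\Delta)$, then
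\begin{enumerate}
\item[\textnormal{(a)}] $\chi(x,\Delta)\ge\varepsilon\kappa$;
\item[\textnormal{(b)}] $x$ and $x+d$ are safe;
\item[\textnormal{(c)}] $z=\CORRECT(x+d,\tau)$ satisfies~\eqref{E:acc} for every
$\tau\in(0,\bar\tau]$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $s\in\mathcal F(\xb)$ and $\varepsilon>0$ with $\|s\|=1$, $c'(\xb)s=0$,
and $\nabla f(\xb)^Ts=-8\varepsilon$. Let $L\ge1$ bound $\|\nabla f\|_1$ on
$B_1(\xb)$, and put
\[
\mu\coloneqq(1-\sigma)\varepsilon/4,\qquad\lambda\coloneqq\min\{1,\mu/L\}.
\]
Take $r$ from Lemma~\ref{L:corr}. Decrease it so that $r\le1$ and so
that~\eqref{E:taylor} and $\|\nabla f(x)-\nabla f(y)\|_1\le\mu$ hold on
$B_r(\xb)$. Fix $\kappa>0$ with
\[
\kappa\le\min\{\underline\Delta,r/3\},\qquad\beta\kappa\le\mu,\qquad
p\coloneqq\xb+\tfrac\kappa4s\in X,
\]
and set $\bar\tau\coloneqq\mu^2\kappa^2$. The strict inequalities
\[
\|p-x\|<\frac\kappa2,\qquad \|c(x)+c'(x)(p-x)\|<\frac{\kappa^2}4,\qquad
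\nabla f(x)^T(p-x)<-\varepsilon\kappa,\qquad\theta(x)<\kappa^2
\]
hold at $x=\xb$. By continuity they hold on a neighborhood
$\mathcal N\subset B_\kappa(\xb)$.

Let $x$, $\Delta$, and $d$ be as in the statement. The first two inequalities make
$p-x$ feasible for $\LPCC(x,\Delta)$, and the third gives (a). Both $x$ and
$y\coloneqq x+d$ lie in $X\cap B_{2\kappa}(\xb)$, which gives (b).

By~\eqref{E:lpcc},~\eqref{E:W}, and~\eqref{E:taylor}, we have
$\theta(y)\le\theta(x)+\kappa^2+W(\kappa)\le3W(\kappa)$. So~\eqref{E:short} yields
$\|z-y\|\le\lambda\kappa$. In particular $z\in B_r(\xb)$, and
\[
f(y)\le f(x)-\chi(x,\Delta)+\mu\kappa,\qquad
f(z)\le f(y)+\mu\kappa,\qquad\sqrt{\theta(z)}\le\mu\kappa .
\]
By (a), $(1-\sigma)\chi(x,\Delta)\ge4\mu\kappa$. Since $\Phi(x)\ge f(x)$, we
conclude that
\[
\Phi(x)-\Phi(z)\ge\chi(x,\Delta)-3\mu\kappa\ge\sigma\chi(x,\Delta)+\mu\kappa
\ge\sigma\chi(x,\Delta)+\beta\Delta^2.\qedhere
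\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A finite run has outcome \textbf{O1}, so consider an infinite one.
By~\eqref{E:param}, for every $\kappa\in(0,\underline\Delta]$ and all large $k$,
\begin{equation}\label{E:hit}
\Delta^{k,l}\in[\kappa/2,\kappa]\quad\text{for some }l\in\{0,\dots,l_k\}.
\end{equation}

\emph{Step 1: the infeasibility converges.}
Let $w^k$ be the bottom entry of the stack at the start of iteration $k$. The
values $\theta(w^k)$ are nonincreasing; call their limit $\theta^*$. In an
optimality iteration $\theta(x^k)\le\tau_k$, and in a restoration iteration
$x^k=w^k$. Thus $\theta(x^k)\to0$ if $\theta^*=0$ or if there are only finitely
many restoration iterations.

Otherwise, there is a restoration iteration $k$ with $\tau_k<\theta^*$. After it
the stack has one entry. The next call of \CORRECT{} must fail, since success
would produce a bottom entry with $\theta\le\tau_{k+1}<\theta^*$. By induction,
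all later iterations are restoration iterations, and $\theta(x^k)\to\theta^*>0$.

\emph{Step 2: a positive limit gives \textbf{O3}.}
Let $\xb$ be an accumulation point, so that $\xb\in X$ and $\theta(\xb)=\theta^*$.
Suppose that it is not an infeasible stationary point. By convexity of the norm,
there are $s\in\mathcal F(\xb)$ with $\|s\|=1$ and $\varepsilon>0$ such that
$\|c(\xb)+tc'(\xb)s\|\le\theta^*-12\varepsilon t$ for all small $t>0$. Choose
$\kappa\in(0,\underline\Delta]$ so small that this holds for $t=\kappa/4$, that
$p\coloneqq\xb+\frac\kappa4s\in X$, and that $\|c'(x)-c'(y)\|\le\varepsilon$ on
$B_{2\kappa}(\xb)$. All $x$ near $\xb$ satisfy
\[
\|p-x\|<\kappa/2\qquad\text{and}\qquad\|c(x)+c'(x)(p-x)\|<\theta^*-2\varepsilon\kappa .
\]
Take a large $k$ for which $x^k$ is such a point, and take $l$
from~\eqref{E:hit}. Then $p-x^k$ is feasible for $\FEAS(x^k,\Delta^{k,l})$, so
\[
\theta(w^{k+1})\le\theta(x^k+d^{k,l})
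\le\|c(x^k)+c'(x^k)d^{k,l}\|+\varepsilon\kappa<\theta^*-\varepsilon\kappa .
\]
This contradicts the definition of $\theta^*$.

\emph{Step 3: the limit zero gives \textbf{O2}.}
All accumulation points are feasible, because $X$ is closed and $\theta$ is
continuous. Suppose that one of them, $\xb$, satisfies \EB{} but is not
B-stationary. Take $\varepsilon,\bar\tau,\kappa,\mathcal N$ from
Lemma~\ref{L:window}. Choose $k$ such that~\eqref{E:hit} holds for some $l$, and
\[
x^k\in\mathcal N,\qquad\tau_k\le\bar\tau,\qquad
\Phi(x^k)\le\Phi(\xb)+\tfrac12\sigma\varepsilon\kappa .
\]
The point $x^k$ is safe, so $k$ is an optimality iteration. By
Lemma~\ref{L:window}, the point $z^{k,l}$ is safe and is pushed. Any point pushed
after it in this iteration belongs to a larger radius, and hence also has
predicted reduction at least $\varepsilon\kappa$. By~\eqref{E:acc}, we may apply
Lemma~\ref{L:stack}(a) with $\phi=\Phi(x^k)-\sigma\varepsilon\kappa$. It gives
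\[
\Phi(x^j)\le\Phi(\xb)-\tfrac12\sigma\varepsilon\kappa\qquad\text{for all }j>k.
\]
Since $\Phi$ is continuous, $\xb$ cannot be an accumulation point, a
contradiction.

Finally, the points named in the last sentence of the theorem are safe, by
definition or by Lemma~\ref{L:corr}. If $\hat x$ is safe, then so is $x^0$. A
safe iterate excludes \textbf{O3} by Lemma~\ref{L:stack}(b).
\end{proof}

\section{Convergence of the Whole Sequence and Complexity}\label{S:more}

In this section the derivatives are Lipschitz continuous, at least locally. On the
convex set under consideration, $L,M\ge1$ denote constants with
\begin{equation}\label{E:LM}
\|\nabla f(x)\|_1\le L,\qquad\|\nabla f(x)-\nabla f(y)\|_1\le M\|x-y\|,\qquad
\|c'(x)-c'(y)\|\le M\|x-y\| .
\end{equation}
The linearization errors of $f$ and $c$ are then at most $M\|x-y\|^2$.

\subsection{Convergence of the Whole Sequence}

\begin{theorem}\label{T:KL}
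Let $f$ and $c$ be real analytic, or semialgebraic with locally Lipschitz
derivatives. Let $\beta>0$ and $\sum_k\tau_k^{1/4}<\infty$. Suppose that outcome
\textbf{O2} occurs, that $\{x^k\}$ is bounded, and that \EB{} holds at its
accumulation points. Then $\sum_k\|x^{k+1}-x^k\|<\infty$, and $x^k$ converges to a
B-stationary point.
\end{theorem}

We use the Kurdyka--\L ojasiewicz inequality in the following form; see~\cite{BDLS}
and~\cite[Lemma~6]{BST}. Let $F:\R^n\to\R\cup\{\infty\}$ be lower semicontinuous
and definable in an o-minimal structure, and let $F$ equal a finite constant
$F^*$ on a compact set $K$. Then there are $\rho>0$ and a continuous concave
function $\varphi:[0,\rho)\to[0,\infty)$, of class $C^1$ with $\varphi'>0$ on
$(0,\rho)$, such that
\begin{equation}\label{E:KL}
\varphi'(F(y)-F^*)\,|g|\ge1
\end{equation}
whenever $\dist(y,K)<\rho$, $0<F(y)-F^*<\rho$, and $g$ is a limiting subgradient
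of $F$ at $y$. Deducing finite length from such an inequality is a standard
technique~\cite{AMA,BST}. Here an LPCC step does not bound a subgradient at an
iterate, so we apply~\eqref{E:KL} at an auxiliary point.

\begin{proof}
Let $K$ be the compact set of accumulation points, so that $\dist(x^k,K)\to0$. Let
$B$ be a compact box whose interior contains all the balls $B_1(x^k)$, and
let~\eqref{E:LM} hold on $B$. By Lemma~\ref{L:corr}, every $y\in X$ in some
neighborhood of $K$ is safe and is moved by at most $\sqrt{\theta(y)}$ by
corrections. Below, $k$ is always sufficiently large.

\emph{Step 1: reduction to the radii.}
By Lemma~\ref{L:stack}(b), $x^{k+1}$ arises by corrections from $x^k$ or from a
pushed point $z^{k,l}$. Put $\Delta_k\coloneqq0$ in the first case and
$\Delta_k\coloneqq\Delta^{k,l}$ in the second. With $\chi(x,0)\coloneqq0$, we have
\begin{equation}\label{E:ak}
a_k\coloneqq\Phi(x^k)-\Phi(x^{k+1})\ge\sigma\chi(x^k,\Delta_k)+\beta\Delta_k^2 .
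\end{equation}
So $\Phi(x^k)$ decreases to a limit $\Phi^*$, the function $\Phi$ equals $\Phi^*$
on $K$, and $\Delta_k\to0$. The corrections that lead to $x^{k+1}$ start at $x^k$
or at $x^k+d^{k,l}$. This point is near $K$ and has
$\theta\le\tau_k+(1+M)\Delta_k^2$. Hence
\[
\|x^{k+1}-x^k\|\le\Delta_k+\sqrt{\tau_k+(1+M)\Delta_k^2},
\]
and it suffices to prove $\sum_k\Delta_k<\infty$. The indices with
$\Delta_k\le\tau_k^{1/4}$ contribute a finite sum. Fix any other index and write
$x=x^k$, $\Delta=\Delta_k$. Then $\Phi(x)\le f(x)+\Delta^2$.

\emph{Step 2: a local lower bound.}
Put $\nu\coloneqq1/(2L+2M)$ and $C\coloneqq\max\{1/\sigma,2/\beta\}$. We claim
that
\begin{equation}\label{E:low}
\Phi(y)>\Phi(x)-Ca_k\qquad\text{for all }y\in X\cap B_{\nu\Delta}(x).
\end{equation}
If $\theta(y)\ge\Delta^2/2$, then $\Phi(y)\ge f(x)-L\nu\Delta+\Delta/\sqrt2\ge f(x)$.
Otherwise $\|c(x)+c'(x)(y-x)\|\le\theta(y)+M\nu^2\Delta^2\le\Delta^2$. Then $y-x$
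is feasible for $\LPCC(x,\Delta)$, and
$\Phi(y)\ge f(y)\ge f(x)-\chi(x,\Delta)-\Delta^2/2$. In both cases
$\Phi(y)>\Phi(x)-\chi(x,\Delta)-2\Delta^2$, and~\eqref{E:ak} gives~\eqref{E:low}.

\emph{Step 3: summation.}
Let $r_k\coloneqq\Phi(x^k)-\Phi^*$, so that $0<a_k=r_k-r_{k+1}\le r_k$. If
$r_k<2Ca_k$, then~\eqref{E:ak} gives
\begin{equation}\label{E:tel1}
\Delta_k\le\sqrt{a_k/\beta}\le\sqrt{2C/\beta}\,\frac{a_k}{\sqrt{r_k}}
\le2\sqrt{2C/\beta}\,\bigl(\sqrt{r_k}-\sqrt{r_{k+1}}\bigr).
\end{equation}
Now let $r_k\ge2Ca_k$. Define $F\coloneqq\Phi$ on $X\cap B$ and $F\coloneqq\infty$
elsewhere. This function is lower semicontinuous and globally subanalytic, hence
definable. Let $y$ minimize
\[
F(y)+Ca_k\,\frac{|y-x|^2}{(\nu\Delta)^2}\qquad\text{subject to }|y-x|\le\nu\Delta .
\]
By~\eqref{E:low}, the values on the boundary of this ball exceed the value at $x$,
so $y$ is an interior point. Thus $F$ has a subgradient $g$ at $y$ with
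$|g|\le2Ca_k/(\nu\Delta)$. Also, $r_k/2\le F(y)-\Phi^*\le r_k$ by~\eqref{E:low}
and minimality. From~\eqref{E:KL} and the concavity of $\varphi$, we obtain
\begin{equation}\label{E:tel2}
\Delta_k\le\frac{2C}\nu\,\varphi'(r_k/2)\,a_k
\le\frac{4C}\nu\bigl(\varphi(r_k/2)-\varphi(r_{k+1}/2)\bigr).
\end{equation}
The right-hand sides of~\eqref{E:tel1} and~\eqref{E:tel2} are nonnegative for all
large $k$ and telescope. Hence $\sum_k\Delta_k<\infty$. The limit of the iterates
is B-stationary by Theorem~\ref{T:main}.
\end{proof}

The hypothesis $\beta>0$ cannot be omitted, even for $m=0$.

\begin{proposition}\label{P:osc}
Apply \cite[Algorithm~1]{KLLM}, without optional steps and with $\sigma=1/10$ and
$\Delta^{k,0}=2$, to
\[
f(a,b,w)=\bigl((b-a)^2+2a^2\bigr)(1+w^2)\quad\text{on}\quad[0,4]\times[-4,4]\times[-1,1],
\]
starting at $(0,1/8,1)$. Then both $(0,0,1)$ and $(0,0,-1)$ are accumulation
points of the iterates.
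\end{proposition}

\begin{proof}
The step in~\cite[Proposition~2.4]{KLLM} moves each coordinate as far as possible
against the sign of its partial derivative, and leaves it fixed if that derivative
vanishes. Consider an iterate $(0,2h,1)$, where $h\le1/16$ is a power of two.
There $f=8h^2$ and $\nabla f=(-8h,8h,8h^2)$, so the step is
$(\Delta,-\Delta,-\Delta)$. For $\Delta\ge2h$, the new value is at least $12h^2$
and the step is rejected. For $\Delta=h$, the actual reduction is at least $4h^2$
and the predicted reduction is at most $17h^2$. So the next iterate is $(h,h,w)$
with $w=1-h$.

At this point $\nabla f=(4h(1+w^2),0,4h^2w)$, and the step with $\Delta=2$ leads to
$(0,h,-1)$. The actual reduction is $2h^2w^2>1.7h^2$ and the predicted reduction
is at most $16h^2$, so the step is accepted. Since $f$ is even in $w$, the cycle
repeats with $h$ halved and the sign of $w$ reversed.
\end{proof}

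\subsection{Evaluation Complexity}

For $\epsilon\in(0,1]$, we call $x\in X$ \emph{$\epsilon$-critical} if
\[
\theta(x)\le\epsilon^2\Delta^2\quad\text{and}\quad\chi(x,\Delta)\le\epsilon\Delta
\qquad\text{for some }\Delta\in(0,1].
\]
Without constraints this means $\|\nabla f(x)\|_1\le\epsilon$. The next theorem
gives more than $\epsilon$-criticality, since it controls all radii at once.

\begin{theorem}\label{T:rate}
Let $\hat x\in\Omega$, and let $f\ge f_{\rm low}$ and~\eqref{E:LM} hold on the
convex hull of $X$. Suppose that $\delta(x)\le H\theta(x)^\gamma$ for all $x\in X$
with $\theta(x)\le1$, where $H\ge1$ and $\gamma\in(1/2,1]$. Choose
$\Delta^{k,0}=1$, $l_k=\lceil\log_2(k+1)\rceil$, and $\tau_k=(k+1)^{-5}$.

There is a constant $C\ge1$, bounded for fixed $\gamma,\sigma,\beta$ by a
polynomial in $L$, $M$, $H$, and $f(\hat x)-f_{\rm low}$, with the following
property. For every integer $N\ge C$, there is $k<2N$ such that
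Algorithm~\ref{A:main} terminates in iteration $k$ or
\begin{equation}\label{E:rate}
\theta(x^k)\le N^{-5}\qquad\text{and}\qquad
\chi(x^k,\Delta)\le C\bigl(\Delta^{2\gamma}+1/N\bigr)\quad\text{for all }\Delta>0 .
\end{equation}
A point satisfying~\eqref{E:rate} is $\epsilon$-critical if
$N\ge(2C/\epsilon)^{2\gamma/(2\gamma-1)}$. The first $2N$ iterations use
$O(N\log^2N)$ LPCC solves and evaluations of $f$, $c$, and their derivatives.
\end{theorem}

For $\gamma=1$, and so in the setting of~\cite{KLLM}, this is the order
$\epsilon^{-2}$ familiar from gradient descent, up to logarithms.

\begin{proof}
Define $\theta_1\in(0,1]$ by $16L^2MH^2\theta_1^{2\gamma-1}=1$. If $y\in X$ and
$\theta(y)\le\theta_1$, then $\delta(y)^2\le\theta(y)/(16L^2M)$. So
Lemma~\ref{L:one} applies to $y$ and to its consecutive corrections, as long as
they are infeasible. Hence $y$ is safe, and corrections move it by at most
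$\sum_jH(2^{-j}\theta(y))^\gamma\le4H\theta(y)^\gamma$.

Let $N\ge2/\theta_1$, and suppose that there is no termination before iteration
$2N$. Since $x^0=\hat x$ is safe, Lemma~\ref{L:stack}(b) gives
$\theta(x^k)\le\tau_k$ and $\Phi(x^k)\le f(\hat x)$ for all $k$. The sum of
$a_k\coloneqq\Phi(x^k)-\Phi(x^{k+1})$ over $N\le k<2N$ is therefore at most
$f(\hat x)-f_{\rm low}$. Fix $k$ in this range with
$a_k\le(f(\hat x)-f_{\rm low})/N$.

Put $\Delta_1\coloneqq(\theta_1/(2+2M))^{1/2}$, and consider a radius
$\Delta=\Delta^{k,l}\le\Delta_1$. Then
$\theta(x^k+d^{k,l})\le\tau_k+(1+M)\Delta^2\le\theta_1$. So $z^{k,l}$ is a safe
point, and
\begin{align*}
\Phi(z^{k,l})&\le f(x^k)-\chi(x^k,\Delta)+M\Delta^2
+4LH\bigl(\tau_k+(1+M)\Delta^2\bigr)^\gamma+\sqrt{\tau_k}\\
&\le\Phi(x^k)-\chi(x^k,\Delta)-\beta\Delta^2+C_1\bigl(\Delta^{2\gamma}+1/N\bigr),
\end{align*}
where $C_1\coloneqq1+\beta+M+4LH(1+M)$. If $z^{k,l}$ violates~\eqref{E:acc}, it
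follows that $(1-\sigma)\chi(x^k,\Delta)\le C_1(\Delta^{2\gamma}+1/N)$. If it
satisfies~\eqref{E:acc}, then Lemma~\ref{L:stack}(a) and the monotonicity of
$\chi$ give $\sigma\chi(x^k,\Delta)\le a_k$. This proves~\eqref{E:rate} for these
radii.

For $\Delta\ge\Delta_1$ and for $\Delta\le1/N$, the bound~\eqref{E:rate} follows
from $\chi(x^k,\Delta)\le L\Delta$. Every remaining $\Delta$ satisfies
$\Delta\le\Delta^{k,l}<2\Delta$ for some $l\le l_k$, and monotonicity extends the
bound to it at the cost of a factor $4$. To obtain $\epsilon$-criticality, take
$\Delta=N^{-1/(2\gamma)}$. Then $\chi(x^k,\Delta)\le2C\Delta^{2\gamma}\le\epsilon\Delta$,
and $\theta(x^k)\le\epsilon^2\Delta^2$ because $\epsilon,\Delta\ge1/N$.

Each iteration has $O(\log N)$ trial points, and each pushed point is removed at
most once. Thus \CORRECT{} is called $O(N\log N)$ times. Each call starts with
$\theta\le2+M$ and halves $\theta$ in every successful step. Taking $C\ge M$, we
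see that it needs $O(\log N)$ steps.
\end{proof}

\section{Sharpness of the Error Bound Condition}\label{S:sharp}

A \emph{first-order method} is any procedure that accesses $f$ and $c$ only
through their values and first derivatives at a sequence of query points, and
whose iterates are among these points. Its other computations are unrestricted.
Algorithm~\ref{A:main} is an example.

In this section $X=\R^n$ with $n\ge2$, $m=1$, and $f(x)=\sin(\mathbf e_1^Tx)$,
where $\mathbf e_1$ is the first unit vector. Given a modulus $\omega$, let
$G(t)\coloneqq\int_0^t\omega(s)\,ds$. The \emph{reference problem} has the
constraint function $c_0(x)\coloneqq G(|x|)$, whose only zero is the origin.

We call a problem \emph{borderline with constant $C$} if the origin is feasible,
$f$ attains its lower bound $-1$ on $\Omega$, Guignard's constraint qualification
holds at every feasible point, and
\begin{equation}\label{E:border}
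\|c'(x)-c'(y)\|\le Cn\,\omega(\|x-y\|),\qquad W(\delta(x))\le C\,\theta(x)
\qquad\text{for all }x,y\in\R^n .
\end{equation}
Guignard's condition says that the tangent cone and the linearized cone have the
same polar, so all local minimizers of a borderline problem are B-stationary.
Condition~\eqref{E:border} is a global form of \EB{} with $O$ in place of $o$.

\begin{theorem}\label{T:lower}
\begin{enumerate}
\item[\textnormal{(a)}] Let $\omega$ be any modulus, and run a deterministic
first-order method on the reference problem. Suppose that the union of the lines
joining the origin to its nonzero query points is not dense in $\R^n$. Then there
is a borderline problem on which no iterate and no accumulation point of the
method is B-stationary or an infeasible stationary point.
\item[\textnormal{(b)}] Let $\omega(t)=t$. There is an absolute constant $C$ with
the following property. For all $n\ge2$ and $N\ge1$ and every randomized
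first-order method, there is a borderline problem with constant $C$ on which the
first $N$ query points include a $\frac12$-critical point with probability at most
$2Ne^{-n/8}$.
\end{enumerate}
\end{theorem}

Some exception as in (a) is unavoidable, since a search over ever finer grids can
approximate even global minimizers. The problems in (b) satisfy the hypotheses of
Theorem~\ref{T:rate} with $L=1$, $M=O(n)$, and $H=O(1)$, except that
$\gamma=1/2$. Their global minimizers have $\nabla f=0$ and are $\epsilon$-critical
for every $\epsilon$. Thus the number of evaluations is polynomial for each
$\gamma>1/2$ and exponential in $n$ for $\gamma=1/2$.

The proof is a resisting oracle argument in the tradition of~\cite{NY}. It hides a
feasible cone in directions that the method does not examine. For $\xi\in(0,1)$,
fix a smooth function $h$ on $[0,1]$ that equals $1$ on $[0,\xi]$ and whose only
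zero is a simple zero at $\zeta\coloneqq(1+\xi)/2$. For $|v|=1$, put
$c_v(0)\coloneqq0$ and
\[
c_v(x)\coloneqq G(|x|)\,h\!\left(\frac{|v^Tx|}{|x|}\right),\qquad
U_v\coloneqq\{x:|v^Tx|\le\xi|x|\}.
\]

\begin{lemma}\label{L:hard}
The problem with constraint $c_v(x)=0$ is borderline, with a constant that depends
only on $h$. On the closed set $U_v$ we have $c_v=c_0$ and $c_v'=c_0'$. No point of
$U_v$ is B-stationary or an infeasible stationary point. If $\omega(t)=t$, then no
point of $U_v$ is $\frac12$-critical.
\end{lemma}

\begin{proof}
The constants $C_i\ge1$ below depend only on $h$.

\emph{Smoothness.} We have $\nabla c_v(0)=0$. For $x\ne0$ and $u=x/|x|$,
\[
\nabla c_v(x)=\omega(|x|)P_1(u)+\frac{G(|x|)}{|x|}P_2(u),
\]
where $P_1(u)=h(|v^Tu|)\,u$ and
$P_2(u)=\operatorname{sign}(v^Tu)\,h'(|v^Tu|)\,(v-(v^Tu)u)$. Both maps are bounded
and Lipschitz on the unit sphere, with constants depending only on $h$. Each of
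the functions $g(t)=\omega(t)$ and $g(t)=G(t)/t=\int_0^1\omega(st)\,ds$ is concave
and nondecreasing, vanishes at $0$, and is at most $\omega$. So for
$0<|y|\le|x|$,
\[
\Bigl|g(|x|)P_i\bigl(\tfrac x{|x|}\bigr)-g(|y|)P_i\bigl(\tfrac y{|y|}\bigr)\Bigr|
\le C_1\,g(|x-y|)+C_1\,g(|y|)\min\Bigl\{1,\frac{|x-y|}{|y|}\Bigr\}
\le2C_1\,\omega(|x-y|).
\]
Hence $|\nabla c_v(x)-\nabla c_v(y)|\le4C_1\omega(|x-y|)$, also for $y=0$. Changing
norms costs at most a factor $n$, which gives the first part of~\eqref{E:border}.

\emph{Error bound.} The feasible set is $\Omega=\{x:|v^Tx|=\zeta|x|\}$. Let $x\ne0$
and $t=|v^Tx|/|x|$. A rotation by the angle
$|\arccos t-\arccos\zeta|\le C_2|t-\zeta|$, in a plane containing $x$ and $v$,
takes $x$ to $\Omega$. Thus $\delta(x)\le C_2|t-\zeta||x|$. Concavity of $\omega$
gives $\omega(C_2|x|)\le C_2\omega(|x|)$ and $W\le2G$, and
$|t-\zeta|\le C_3|h(t)|$ by the choice of $h$. Therefore
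\[
W(\delta(x))\le C_2^2\,|t-\zeta|\,W(|x|)\le2C_2^2C_3\,\theta(x).
\]

\emph{Guignard's condition.} At nonzero feasible points $\nabla c_v\ne0$, because
$h'(\zeta)\ne0$ and $\zeta<1$. At the origin the tangent cone is $\Omega$ itself.
It is symmetric and spans $\R^n$, so its polar is $\{0\}$, as is the polar of the
linearized cone $\R^n$. For the same reason, $\Omega$ contains a line through the
origin on which $\mathbf e_1^Tx$ is not constant. On this line $f$ attains $-1$,
and it has a nonzero derivative at the origin.

\emph{Points of $U_v$.} The agreement with $c_0$ follows from $h=1$ and $h'=0$ on
$[0,\xi]$. We have just seen that the origin has a feasible descent direction. At
all other points of $U_v$ we have $c_v>0$ and $\nabla c_v\ne0$, so they are neither
feasible nor infeasible stationary points. Finally, let $\omega(t)=t$, $x\in U_v$,
and $\theta(x)=|x|^2/2\le\Delta^2/4$ with $\Delta\le1$. Then $|x|\le\Delta$, so
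$d=-\Delta\mathbf e_1$ is feasible for~\eqref{E:lpcc}. Hence
$\chi(x,\Delta)\ge\Delta\cos1>\Delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
(a) The union of the lines misses an open double cone. So there are $v$ and $\xi$
such that all query points lie in $U_v$. By Lemma~\ref{L:hard} and induction, the
method receives the same answers and makes the same queries for $c_v$ as for $c_0$.
Its iterates and their accumulation points therefore lie in $U_v$, and
Lemma~\ref{L:hard} gives the claim.

(b) Take $\xi=1/2$ and draw $v$ uniformly from the unit sphere. For a fixed unit
vector $u$, the event $|v^Tu|>1/2$ has probability at most
$2e^{-n/8}$~\cite[Lemma~2.2]{Ball}. Fix the random choices of the method. Its first
$N$ queries on the reference problem do not depend on $v$, so they all lie in $U_v$
with probability at least $1-2Ne^{-n/8}$. In that event they are also its first $N$
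queries for $c_v$, and none of them is $\frac12$-critical. Averaging over the
random choices of the method yields a suitable $v$.
\end{proof}

\begin{remark}
For Algorithm~\ref{A:main} itself, failure at the threshold occurs already for
polynomial data that satisfy Abadie's constraint qualification everywhere.
Minimize $a$ subject to $c(a,b,s)=a^4-b^2+s=0$ and $s\ge0$, starting at the origin.
Moving $b$ to $\pm a^2$ if $|b|<a^2$, and recomputing $s$, shows that
$\delta^2\le\theta$ whenever $\theta\le1$. At the origin, the tangent cone and the
linearized cone both equal $\R^2\times\{0\}$. At the other feasible points, the
active constraint gradients are linearly independent. At points with $b=0$, every
solvable subproblem has a solution that keeps $b=0$. With these solutions,
$\theta(x^k)\to0$ forces $x^k\to0$, and the origin is not B-stationary.
\end{remark}

\section{Conclusion and Extension}\label{S:concl}

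The B-stationarity guarantee of the SLPCC method extends from bound constraints to
general $C^1$ constraints under \EB. Among error bound conditions, \EB{} cannot be
relaxed from $o$ to $O$ for any modulus of continuity, unless a deterministic
method searches all directions. For $C^{1,\alpha}$ constraints, the H\"older
exponents that suffice are thus exactly those above $1/(1+\alpha)$.

Two extensions need no new arguments. First, the proofs do not use the particular
form of $X$, so $X$ may be any finite union of closed polyhedra. This includes
mixed complementarity, vanishing, switching, and cardinality constraints. Second,
at the end of an optimality iteration one may push any further point $z\in X$ with
$\Phi(z)\le\Phi(\Top(S))$, such as the result of a second-order step.
Lemma~\ref{L:stack} and Theorem~\ref{T:main} are unaffected.

For $m>0$ the subproblems no longer decompose as they do in~\cite{KLLM}. They are
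general LPCCs, which are NP-hard, and our complexity bound counts their number and
not their cost. The stack may grow without bound, and we have not tested the method
numerically. We also do not know whether the exponent $2\gamma/(2\gamma-1)$ in
Theorem~\ref{T:rate} is optimal for $\gamma<1$.

\end{document}
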